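\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\E}{\mathcal E}
\newcommand*{\Fock}{\mathcal F}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\cX}{\mathcal X}
\newcommand*{\cB}{\mathcal B}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
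\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\idealin}{\mathrel{\triangleleft}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand*{\braket}[2]{\langle #1\,|\,#2\rangle}
\newcommand*{\setgiven}[2]{\{#1 : #2\}}

\begin{document}

\title{Gauge-invariant ideals for partial product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which pairs of ideals are the kernel and the covariance
  ideal of a gauge-invariant ideal in the Toeplitz $\Cst$-algebra of a
  partial product system over~$\N$.  More generally, we classify the
  gauge-invariant ideals for all aligned partial product systems over
  submonoids of groups.  This includes all compactly aligned product
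  systems over finitely aligned submonoids.  For such product systems
  over~$\N^d$, the classification uses $2^d$ ideals and finitely many
  conditions.  We show that it fails without alignment.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Katsura~\cite{Katsura} classified the gauge-invariant ideals in the
Toeplitz algebra that Pimsner~\cite{Pimsner} associates to an
$A,A$-correspondence~$\E$.  For an ideal $I\idealin A$, let
\[
  \E^{-1}(I) \defeq \setgiven{a\in A}{a\E\subseteq \E I}.
\]
The gauge-invariant ideals correspond to the \emph{T-pairs}, that is,
the pairs of ideals $(I,J)$ such that $I=J\cap\E^{-1}(I)$ and~$J$ acts
on $\E/\E I$ by compact operators.  This theorem has been extended in
two directions.  The first replaces~$\N$ by~$\N^d$.
Bilich~\cite{Bilich} treats proper product systems over~$\N^d$, and
Dessi and Kakariadis~\cite{DK} treat the larger class of strong
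compactly aligned ones.  Both use $2^d$ ideals in~$A$, and
Dessi~\cite{Dessi} shows that the two descriptions agree for proper
systems.  Neither covers all product systems that are compactly
aligned in the sense of Fowler~\cite{Fowler}.

The second direction is due to Meyer and Mukherjee~\cite{MM}.  Their
partial product systems $(\E_n)_{n\in\N}$ have multiplication maps that
need not be surjective or adjointable, so that Fell bundles over~$\Z$
are included.  They prove a universal property for the
$\Cst$-algebra~$\Toep$ generated by the Fock representation
\cite[Theorem~1.5]{MM}.  They also prove that a gauge-invariant ideal
$H\idealin\Toep$ is determined by its \emph{kernel} $I=A\cap H$ and its
\emph{covariance ideal}
$J=A\cap\bigl(H+\overline{\sum_{n\ge1}\Comp(\E_n)}\bigr)$
\cite[Theorem~5.3]{MM}.  They leave open which pairs $(I,J)$ occur.
This article answers that question, as a case of a classification that
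contains both directions.

We state the answer over~$\N$ first.  For $j\le n$, let
$\vartheta_j^n\colon\Comp(\E_j)\to\Bound(\E_n)$ be the action in the
Fock representation; here $\Comp(\E_0)=A$.  For an adjointable
operator~$T$ on a Hilbert $A$-module~$\E$, let $\norm{T\bmod I}$ be the
norm of the induced operator on $\E/\E I$.

\begin{theorem}
  \label{the:N}
  Let~$\E$ be a partial product system over~$\N$.  Two ideals
  $I,J\idealin A$ are the kernel and the covariance ideal of a
  gauge-invariant ideal in~$\Toep$ if and only if
  \begin{enumerate}
  \item \label{N1}%
    $I = J\cap\bigcap_{n\ge1}\E_n^{-1}(I)$;
  \item \label{N2}%
    for all $a\in J$ and $n\ge1$, there are $k_j\in\Comp(\E_j)$,
    $1\le j\le n$, such that
    $\vartheta_0^n(a)-\sum_{j=1}^n\vartheta_j^n(k_j)$ maps~$\E_n$
    into~$\E_nJ$;
  \item \label{N3}%
    for all $a\in J$ and $\varepsilon>0$, there are $M\ge1$ and
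    $k_j\in\Comp(\E_j)$, $1\le j\le M$, with
    \[
      \norm[\Big]{\Bigl(\vartheta_0^n(a)
        -\sum_{j=1}^M\vartheta_j^n(k_j)\Bigr)\bmod I}<\varepsilon
      \qquad\text{for all }n\ge M.
    \]
  \end{enumerate}
\end{theorem}

Examples show that neither~\ref{N3} nor the case of any single~$n$
in~\ref{N2} may be left out.  They also show that, in contrast to
Katsura's theorem, the possible ideals~$J$ for $I=0$ are not simply all
ideals below a largest one.

Now let~$P$ be a submonoid of a group~$G$ with unit~$e$.  A \emph{weak
partial product system} over~$P$ consists of $A,A$-correspondences
$(\E_p)_{p\in P}$ with $\E_e=A$ and associative, isometric bimodule maps
$\mu_{p,q}\colon\E_p\otimes_A\E_q\to\E_{pq}$, given by the module
structures if $p=e$ or $q=e$.  We write
$\xi\cdot\eta\defeq\mu_{p,q}(\xi\otimes\eta)$.  We always assume that
the creation operators $S_p(\xi)\colon\eta\mapsto\xi\cdot\eta$ on the
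Fock module $\Fock\defeq\bigoplus_{p\in P}\E_p$ are adjointable.  The
\emph{Toeplitz algebra} is the $\Cst$-algebra
$\Toep\subseteq\Bound(\Fock)$ that they generate.

A \emph{right ideal} in~$P$ is a subset~$X$ with $XP\subseteq X$.  For
$p\in P$, let $p^{-1}X\defeq\setgiven{q\in P}{pq\in X}$.  Let~$\cX$ be
the smallest set of right ideals that contains $\emptyset$ and~$P$ and
is closed under finite unions, finite intersections and the operations
$X\mapsto pX$ and $X\mapsto p^{-1}X$.  It consists of the finite unions
of Li's constructible right ideals~\cite{Li}.

\begin{definition}
  \label{def:representation}
  A \emph{representation} of~$\E$ in a $\Cst$-algebra~$B$ is a family
  of linear maps $\omega_p\colon\E_p\to B$ such that, for all
  $p,q\in P$,
  \begin{enumerate}
  \item \label{rep1}%
    $\omega_p(\xi)\omega_q(\eta)=\omega_{pq}(\xi\cdot\eta)$ for
    $\xi\in\E_p$, $\eta\in\E_q$;
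  \item \label{rep2}%
    $\omega_p(\xi)^*\omega_{pq}(\eta)=\omega_q(S_p(\xi)^*\eta)$ for
    $\xi\in\E_p$, $\eta\in\E_{pq}$.
  \end{enumerate}
  Let $\E_XB$ be the closed linear span of $\omega_r(\E_r)B$ for
  $r\in X$.  We call~$\omega$ \emph{Nica covariant} if also
  \begin{enumerate}[resume]
  \item \label{rep3}%
    $\omega_p(\E_p)^*\omega_q(\E_q)\subseteq\E_{p^{-1}(qP)}B$ for all
    $p,q\in P$.
  \end{enumerate}
  The \emph{covariance ideals} of~$\omega$ are
  $J_X(\omega)\defeq\setgiven{a\in A}{\omega_e(a)\in\E_XB}$ for
  $X\in\cX$.  We call~$\E$ a \emph{partial product system} if the
  maps~$S_p$ form a representation in~$\Toep$, and \emph{aligned} if
  this representation is Nica covariant.
\end{definition}

Over~$\N$, these are the representations and partial product systems
of~\cite{MM} by \cite[Proposition~3.1]{MM}, and condition~\ref{rep3} is
automatic.  The kernel and the covariance ideal are $J_\emptyset$
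and~$J_{\N_{\ge1}}$.  Compactly aligned product systems over
quasi-lattice orders, right LCM monoids or finitely aligned monoids are
aligned as well (Proposition~\ref{pro:global_aligned}).

Let $\Toep_e\subseteq\Toep$ be the subalgebra of block diagonal
operators, and let $x_p\in\Bound(\E_p)$ be the entries of
$x\in\Toep_e$.  We call an ideal $H\idealin\Toep$
\emph{gauge-invariant} if it is generated by $H\cap\Toep_e$.  For
Abelian~$G$, this is the same as invariance under the gauge action of
the dual group.  Let $J_X(H)$ be the covariance ideals of the
representation in~$\Toep/H$.  Let $\cK_X\idealin\Toep_e$ be the ideal
generated by $S_p(\E_p)S_p(\E_p)^*$ for $p\in X$.  For a finite subset
$\cL\subseteq\cX$ and $p\in P$, let
\[
  \cL(p)\defeq\bigcup\setgiven{p^{-1}X}{X\in\cL,\ p\notin X}\in\cX.
\]
So $q\in\cL(p)$ if and only if~$pq$ lies in more members of~$\cL$
than~$p$ does.  Given ideals $J=(J_X)_{X\in\cX}$ in~$A$ and
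$x\in\Toep_e$, put
\begin{equation}
  \label{eq:seminorms}
  N_{J,\cL}(x)\defeq\sup_{p\in P}\norm{x_p\bmod J_{\cL(p)}},\qquad
  N_J(x)\defeq\inf_\cL N_{J,\cL}(x).
\end{equation}

\begin{definition}
  \label{def:T}
  The family~$J$ is \emph{consistent} if $J_P=A$ and
  \begin{equation}
    \label{eq:consistent}
    J_X = J_Y\cap\bigcap_{p\in Y}\E_p^{-1}(J_{p^{-1}X})
    \qquad\text{for all }X,Y\in\cX\text{ with }X\subseteq Y.
  \end{equation}
  It is a \emph{T-family} if, in addition, each $X\in\cX$ satisfies
  \begin{equation}
    \label{eq:compact}
    \inf_{k\in\cK_X}N_J(a-k)=0\qquad\text{for all }a\in J_X.
  \end{equation}
\end{definition}

\begin{theorem}
  \label{the:main}
  Let~$\E$ be an aligned partial product system over a submonoid~$P$ of
  a group~$G$.
  \begin{enumerate}
  \item \label{main1}%
    The map $H\mapsto(J_X(H))_{X\in\cX}$ is an order isomorphism from
    the set of gauge-invariant ideals in~$\Toep$ onto the set of
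    T-families.  The ideal that belongs to a T-family~$J$ is generated
    by $\ker N_J$.
  \item \label{main2}%
    If~$G$ is amenable, then~$\Toep$ is universal for Nica covariant
    representations of~$\E$.
  \end{enumerate}
\end{theorem}

In this generality, \eqref{eq:compact} is an approximation property in
the Fock representation.  We make it explicit for partial product
systems over~$\N^d$ (Theorem~\ref{the:Nd_partial}) and for product
systems over finitely aligned monoids (Theorem~\ref{the:global}).  In
the second case, it reduces to conditions on single fibres, and these
are vacuous for proper systems.  Where the two cases meet, we get a
finite list of conditions.  Let $[d]\defeq\{1,\dotsc,d\}$, let
$1_D\in\N^d$ be the characteristic vector of $D\subseteq[d]$, and let
$1_i\defeq 1_{\{i\}}$.

\begin{theorem}
  \label{the:Nd}
  Let~$\E$ be a compactly aligned product system over~$\N^d$.  The
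  lattice of gauge-invariant ideals in its Nica--Toeplitz algebra is
  isomorphic to the lattice of tuples of ideals $(J_F)_{F\subseteq[d]}$
  in~$A$ such that
  \begin{enumerate}
  \item \label{Nd1}%
    $J_F=J_{F\cup\{i\}}\cap\E_{1_i}^{-1}(J_F)$ for all $F\subseteq[d]$
    and $i\in[d]\setminus F$;
  \item \label{Nd2}%
    if $D,F\subseteq[d]$ are disjoint and $D\neq\emptyset$, then
    $J_{F\cup D}$ acts on $\E_{1_D}/\E_{1_D}J_F$ by elements of the
    $\Cst$-algebra generated by the operators $k\otimes1$ for
    $k\in\Comp(\E_{1_i})$, $i\in D$.
  \end{enumerate}
\end{theorem}

This is Katsura's theorem if $d=1$ and Bilich's theorem if~$\E$ is
proper.  It needs neither the strong compact alignment hypothesis nor
the limit conditions of~\cite{DK}.  By~\cite{RS}, it applies to all
finitely aligned higher-rank graphs.  For these, it describes ideals
through $2^d$ sets of vertices, whereas Sims~\cite{Sims} also uses
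collections of sets of paths.

Alignment cannot be removed.  Over~$\N^2$, product systems with
$A=\CC^3$ can have arbitrarily large sets of gauge-invariant ideals
(Proposition~\ref{pro:many}).  And the covariance ideals separate the
gauge-invariant ideals for all proper product systems over~$P$ if and
only if~$P$ is finitely aligned (Theorem~\ref{the:dichotomy}).

Several ingredients come from earlier work.  The idea to express both
Nica covariance and covariance ideals through right ideals in~$B$ is
taken from~\cite{MM}, and our main tool, the norm formula in
Theorem~\ref{the:norm}, generalises \cite[Lemma~5.7]{MM}.  The
seminorms~\eqref{eq:seminorms} are modelled on those in Sehnem's
definition of strong covariance~\cite{Sehnem}, where one particular
family of ideals is used.  Equation~\eqref{eq:consistent} generalises
the equation that defines T-families in~\cite{Bilich}.  Partial product
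systems over general~$P$ appear as ``concrete product systems''
in~\cite{KP1,KP2}.  The representations that respect all homogeneous
relations of the Fock representation are studied in~\cite{KP1,KLS}.  For
compactly aligned product systems over right LCM monoids,
Theorem~\ref{the:main}.\ref{main2} is known (see~\cite{DKKLL}).

\section{Nica covariant representations}
\label{sec:representations}

This section attaches to a Nica covariant representation a lattice of
ideals indexed by~$\cX$ and shows that the covariance ideals are
consistent.  Then it compares alignment with compact alignment.  From
now on, $\E$ is a partial product system over $P\subseteq G$.

Ideals in $\Cst$-algebras are closed and two-sided, and a product of
subspaces means the closed linear span of the products.  Left actions
may be degenerate.  A representation~$\omega$ induces
$^*$-homomorphisms $\Theta_p\colon\Comp(\E_p)\to B$ with
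$\Theta_p(|\xi\rangle\langle\eta|)=\omega_p(\xi)\omega_p(\eta)^*$
(see~\cite{Pimsner}).  We use the Fock representation to view $\E_p$
and $\Comp(\E_p)$ as subspaces of~$\Toep$.

We need a few standard facts (see \cite[Section~1]{Katsura}).  Let
$I\idealin A$.  A vector $\xi\in\E_p$ lies in~$\E_pI$ if and only if
$\braket{\eta}{\xi}\in I$ for all $\eta\in\E_p$.  If
$T\in\Bound(\E_p)$, then
\begin{equation}
  \label{eq:coefficients}
  \norm{T\bmod I}
  =\sup\setgiven{\norm{\braket{\eta}{T\xi}+I}_{A/I}}
  {\xi,\eta\in\E_p,\ \norm{\xi},\norm{\eta}\le1}.
\end{equation}
In particular, $a\in\E_p^{-1}(I)$ if and only if
$\braket{\E_p}{a\E_p}\subseteq I$.  The equation
$\braket{\eta\cdot\eta'}{a\xi\cdot\xi'}
=\braket{\eta'}{\braket{\eta}{a\xi}\xi'}$ gives
\begin{equation}
  \label{eq:composition}
  \E_{pq}^{-1}(I)\subseteq\E_p^{-1}\bigl(\E_q^{-1}(I)\bigr),
  \qquad\text{with equality if }\mu_{p,q}\text{ is surjective.}
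\end{equation}
A closed right ideal~$R$ in a $\Cst$-algebra has a \emph{left
approximate unit}, that is, a net of positive contractions
$u_\lambda\in R$ with $u_\lambda k\to k$ for all $k\in R$.  This allows
us to combine finitely many approximations into one:

\begin{lemma}
  \label{lem:patch}
  Let~$R$ be a closed right ideal in a $\Cst$-algebra~$C$, let
  $x\in C$, and let $\nu_1,\dotsc,\nu_n$ be $\Cst$-seminorms on~$C$.
  Then
  \[
    \inf_{k\in R}\max_i\nu_i(x-k)=\max_i\inf_{k\in R}\nu_i(x-k).
  \]
\end{lemma}

\begin{proof}
  We have $u_\lambda x\in R$ and
  $\nu_i(x-u_\lambda x)\le\nu_i(x-k)+\norm{k-u_\lambda k}$ for all
  $k\in R$.  So $\nu_i(x-u_\lambda x)$ converges to
  $\inf_{k\in R}\nu_i(x-k)$ for each~$i$.
\end{proof}

A \emph{word} is a non-empty formal product of letters $\xi$
and~$\xi^*$ with $\xi\in\E_p$, $p\in P$.  These letters have the degrees
$p$ and~$p^{-1}$ in~$G$.  We assign to them the partial bijections
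$P\to pP$, $q\mapsto pq$, and $pP\to P$, $pq\mapsto q$, respectively.
By multiplying and composing, each word~$w$ gets a degree $g\in G$ and a
partial bijection~$\sigma_w$ of~$P$.  The latter is left multiplication
by~$g$ on a domain $D(w)\in\cX$.  We write $\sigma_w(X)$ for the image
of $X\cap D(w)$.  If~$w$ has degree~$e$, then $\sigma_w(X)=X\cap D(w)$
and $D(w^*)=D(w)$.  Sorting words by their domains is a device
from~\cite{Li,DKKLL}.  A representation~$\omega$ evaluates a formal
linear combination~$x$ of words to an element $\omega(x)\in B$.

\begin{lemma}
  \label{lem:words}
  Let~$\omega$ be a representation in~$B$ and~$w$ a word of degree~$g$.
  \begin{enumerate}
  \item \label{words1}%
    If $p\notin D(w)$, then $S(w)$ vanishes on~$\E_p$.  If $p\in D(w)$
    and $\xi\in\E_p$, then $S(w)\xi\in\E_{gp}$ and
    $\omega(w)\omega_p(\xi)=\omega_{gp}(S(w)\xi)$.
  \item \label{words2}%
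    If~$\omega$ is Nica covariant, then
    $\omega(w)\E_XB\subseteq\E_{\sigma_w(X)}B$ for all $X\in\cX$, and
    $\omega(w)\in\E_{\sigma_w(P)}B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a single letter, \ref{words1} follows from the first two
  conditions in Definition~\ref{def:representation}.  If $\xi\in\E_p$,
  then the first and third condition there give
  $\omega_p(\xi)\E_XB\subseteq\E_{pX}B$ and
  $\omega_p(\xi)^*\E_XB\subseteq\E_{p^{-1}X}B$.  Since $\E_p=\E_pA$, we
  also have $\omega_p(\xi)\in\E_{pP}B$ and $\omega_p(\xi)^*\in\E_PB$.
  This is~\ref{words2} for a single letter.  Both statements follow for
  all words by attaching letters on the left.
\end{proof}

Let~$\omega$ be Nica covariant.  The elements $\omega(w)$ for words of
degree~$e$ span a dense subspace of a $\Cst$-subalgebra $C\subseteq B$.
For $X\in\cX$, let~$C_X$ be the closed right ideal in~$C$ generated by
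$\Theta_p(\Comp(\E_p))$ for $p\in X$.

\begin{lemma}
  \label{lem:lattice}
  The subspace~$C_X$ is an ideal in~$C$ and equal to $C\cap\E_XB$.  If
  $X,Y\in\cX$, $p\in P$ and~$w$ is a word of degree~$e$, then
  \begin{gather*}
    \omega(w)\in C_{D(w)},\qquad C_P=C,\qquad
    C_{X\cup Y}=C_X+C_Y,\qquad C_{X\cap Y}=C_X\cap C_Y,\\
    \omega_p(\E_p)^*C_X\omega_p(\E_p)\subseteq C_{p^{-1}X},\qquad
    \omega_p(\E_p)C_X\omega_p(\E_p)^*\subseteq C_{pX}.
  \end{gather*}
\end{lemma}

\begin{proof}
  Clearly, $C_X\subseteq C\cap\E_XB$.  Let~$(u_\lambda)$ be a left
  approximate unit for~$C_X$.  If $p\in X$, then
  $\omega_p(\E_p)=\Theta_p(\Comp(\E_p))\omega_p(\E_p)\subseteq C_XB$.
  So $u_\lambda b\to b$ for all $b\in\E_XB$.  If also $b\in C$, then
  $u_\lambda b\in C_X$ and hence $b\in C_X$.  Thus $C_X=C\cap\E_XB$.

  Now Lemma~\ref{lem:words}.\ref{words2} shows that~$C_X$ is a left
  ideal as well, that $\omega(w)\in C_{D(w)}$, and that the two
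  inclusions in the second line hold.  It follows that $C_P=C$.  The
  formula for unions holds because a sum of two ideals is closed.  Being
  self-adjoint, $C_X$ is the closed linear span of
  $C\,\Theta_p(\Comp(\E_p))$ for $p\in X$.  By
  Lemma~\ref{lem:words}.\ref{words2},
  $\Theta_p(\Comp(\E_p))C_Y\subseteq C_{pP\cap Y}$.  Hence
  $C_X\cap C_Y=C_XC_Y\subseteq C_{X\cap Y}$.  The other inclusion is
  trivial.
\end{proof}

Thus $J_X(\omega)=\omega_e^{-1}(C_X)$ is an ideal, and~$\omega_e$
induces an isometric map
\begin{equation}
  \label{eq:isometric}
  A/J_X(\omega)\to C/C_X.
\end{equation}

\begin{proposition}
  \label{pro:consistent}
  The covariance ideals of a Nica covariant representation form a
  consistent family.
\end{proposition}

\begin{proof}
  Write $J_X=J_X(\omega)$ and let $X\subseteq Y$.
  Lemma~\ref{lem:lattice} gives $J_P=A$, $J_X\subseteq J_Y$ and
  $\braket{\E_p}{J_X\E_p}\subseteq J_{p^{-1}X}$ for all $p\in P$.  This
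  is the inclusion ``$\subseteq$'' in~\eqref{eq:consistent}.  Let~$a$
  belong to the right hand side of~\eqref{eq:consistent}.  For
  $p\in Y$, we get
  \[
    \omega_e(a)\Theta_p(\Comp(\E_p))
    \subseteq\omega_p(\E_p)C_{p^{-1}X}\omega_p(\E_p)^*
    \subseteq C_X.
  \]
  So $\omega_e(a)C_Y\subseteq C_X$.  Since $\omega_e(a)^*\in C_Y$, this
  implies $aa^*\in J_X$ and then $a\in J_X$.
\end{proof}

\subsection{Comparison with compact alignment}

A \emph{product system} is a weak partial product system in
which~$\mu_{p,q}$ is unitary whenever $p\neq e$.  Then the creation
operators are adjointable.  Condition~\ref{rep2} in
Definition~\ref{def:representation} for the Fock representation is
trivial for $p=e$, and for $p\neq e$ it may be checked on products
$\eta=\eta'\cdot\eta''$ with $\eta'\in\E_p$, $\eta''\in\E_q$, where it
is clear.  So a product system is a partial product system.  It is
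\emph{proper} if~$A$ acts on each~$\E_p$ by compact operators.

The monoid~$P$ is \emph{finitely aligned} if for all $p,q\in P$ there is
a finite, possibly empty, subset $M\subseteq P$ with $pP\cap qP=MP$.
Then~$\cX$ consists of the right ideals~$FP$ for finite $F\subseteq P$.
A product system over such a monoid is \emph{compactly aligned} if, for
all $p,q\neq e$, the set~$M$ may be chosen so that $(kl)_r$ is compact
for all $r\in M$, $k\in\Comp(\E_p)$ and $l\in\Comp(\E_q)$
(compare~\cite{KP2}).  Here $(kl)_r=(k\otimes1)(l\otimes1)$.  So this is
the usual notion for quasi-lattice orders and right LCM
monoids~\cite{Fowler,KL}.  Proper product systems are compactly aligned
by \cite[Proposition~4.7]{Lance}.

\begin{proposition}
  \label{pro:global_aligned}
  A compactly aligned product system over a finitely aligned monoid is
  aligned.
\end{proposition}

\begin{proof}
  We must show $\E_p^*\E_q\subseteq\E_{p^{-1}(qP)}\Toep$.  This is clear
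  if $p=e$ or $qP=P$.  Otherwise, choose~$M$ as above; then $e\notin M$.
  Let $x=kl$ with $k\in\Comp(\E_p)$, $l\in\Comp(\E_q)$ and let
  $R\defeq\Toep_e\cap\E_{MP}\Toep$.  For $r\in M$, let
  $\nu_r(y)\defeq\sup_{s\in rP}\norm{y_s}$.  The compact operator~$x_r$
  defines an element of~$R$.  Both this element and~$x$ map
  $\xi\cdot\zeta$ to $x_r(\xi)\cdot\zeta$ for $\xi\in\E_r$,
  $\zeta\in\Fock$.  So $\inf_{y\in R}\nu_r(x-y)=0$.  Since~$x$ and all
  $y\in R$ vanish on~$\E_s$ for $s\notin MP$, Lemma~\ref{lem:patch}
  gives $x\in R$.  Therefore,
  \[
    \E_p^*\E_q=\E_p^*\Comp(\E_p)\Comp(\E_q)\E_q
    \subseteq\E_p^*\E_{pP\cap qP}\Toep
    \subseteq\E_{p^{-1}(qP)}\Toep.\qedhere
  \]
\end{proof}

\section{Norms in the Toeplitz algebra}
\label{sec:norms}

Here we compute the norm on the degree-$e$ part of a Nica covariant
representation from its covariance ideals.  The universal property of
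the Toeplitz algebra is a first consequence.

\begin{theorem}
  \label{the:norm}
  Let~$\omega$ be a Nica covariant representation with covariance
  ideals $J=(J_X)_{X\in\cX}$.  Let~$x$ be a linear combination of words
  of degree~$e$ and let $\cL\subseteq\cX$ be a finite set that contains
  the domains of these words.  Then
  \[
    \norm{\omega(x)}=N_{J,\cL}(S(x)).
  \]
\end{theorem}

\begin{proof}
  We abbreviate $x_p\defeq S(x)_p$.  Let $p\in P$ and
  $\xi,\eta\in\E_p$, and let~$w$ be one of the words in~$x$.  If
  $p\in D(w)$, then
  $\omega_p(\eta)^*\omega(w)\omega_p(\xi)
  =\omega_e(\braket{\eta}{S(w)\xi})$ by Lemma~\ref{lem:words}.  If
  $p\notin D(w)$, then $S(w)\xi=0$, and
  $\omega_p(\eta)^*\omega(w)\omega_p(\xi)$ lies in
  $C_{p^{-1}D(w)}\subseteq C_{\cL(p)}$ by Lemma~\ref{lem:lattice}.  So
  \[
    \omega_p(\eta)^*\omega(x)\omega_p(\xi)
    -\omega_e(\braket{\eta}{x_p\xi})\in C_{\cL(p)}.
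  \]
  Now \eqref{eq:coefficients} and~\eqref{eq:isometric} give
  $\norm{x_p\bmod J_{\cL(p)}}\le\norm{\omega(x)}$.  Thus
  $c\defeq N_{J,\cL}(S(x))\le\norm{\omega(x)}$.

  For the converse, let~$\pi$ be an irreducible representation of~$C$ on
  a Hilbert space~$\Hils$ and let $T\defeq\pi(\omega(x))$.  We must
  prove $\norm{T}\le c$.  Let
  \[
    Y\defeq P\cap\bigcap\setgiven{X\in\cL}{\pi(C_X)\neq0},\qquad
    Z\defeq\bigcup\setgiven{X\in\cL}{\pi(C_X)=0}.
  \]
  Since $\ker\pi$ is a prime ideal, Lemma~\ref{lem:lattice} implies
  $\pi(C_Y)\neq0$ and $\pi(C_Z)=0$.  Then $\pi(C_Y)\Hils=\Hils$ by
  irreducibility.  So the subspaces
  \[
    \Hils_p\defeq\pi\bigl(\Theta_p(\Comp(\E_p))\bigr)\Hils,
    \qquad p\in Y\setminus Z,
  \]
  span a dense subspace of~$\Hils$.

  Fix $p\in Y\setminus Z$.  A member~$X$ of~$\cL$ contains~$p$ if and
  only if $\pi(C_X)\neq0$.  Hence $\cL(p)=p^{-1}Z$, and
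  $\pi(\omega(w))=0$ for each word~$w$ in~$x$ with $p\notin D(w)$.
  Together with Lemma~\ref{lem:words}.\ref{words1}, this gives
  \[
    T\pi(\Theta_p(k))=\pi(\Theta_p(x_pk))
    \qquad\text{for all }k\in\Comp(\E_p).
  \]
  The nondegenerate representation $\pi\circ\Theta_p$ of $\Comp(\E_p)$
  on~$\Hils_p$ extends to a representation~$\pi_p$ of the multiplier
  algebra $\Bound(\E_p)$.  We have shown that~$T$ leaves~$\Hils_p$
  invariant and acts there by $\pi_p(x_p)$.  The same argument for~$x^*$
  shows that~$T^*$ leaves~$\Hils_p$ invariant.  If $y\in\Bound(\E_p)$
  maps~$\E_p$ into $\E_pJ_{p^{-1}Z}$, then
  \[
    \Theta_p(y\Comp(\E_p))
    \subseteq\omega_p(\E_p)C_{p^{-1}Z}\omega_p(\E_p)^*\subseteq C_Z,
  \]
  and so $\pi_p(y)=0$.  Therefore,
  $\norm{\pi_p(x_p)}\le\norm{x_p\bmod J_{\cL(p)}}\le c$.  It follows
  that the positive part of $T^*T-c^2$ vanishes on~$\Hils_p$.  This
  holds for all $p\in Y\setminus Z$.  So $\norm{T}\le c$.
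\end{proof}

For $g\in G$, let~$\Toep_g$ be the closed linear span of $S(w)$ for the
words of degree~$g$.  Taking the block diagonal part of an operator
on~$\Fock$ is contractive, fixes the words of degree~$e$ and kills all
other words.  Hence our two definitions of~$\Toep_e$ agree, and we get a
conditional expectation $\Phi\colon\Toep\to\Toep_e$ that vanishes
on~$\Toep_g$ for $g\neq e$.  In other words, $(\Toep_g)_{g\in G}$ is a
topological grading.

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}.\ref{main2}}]
  Let~$\omega$ be a Nica covariant representation in~$B$.  If~$y$ is a
  linear combination of words of degree~$g$, then Theorem~\ref{the:norm}
  for $x=y^*y$ implies $\norm{\omega(y)}\le\norm{S(y)}$.  So
  $S(y)\mapsto\omega(y)$ defines a representation of the Fell bundle
  $(\Toep_g)_{g\in G}$.  A $\Cst$-algebra that is topologically graded
  by an amenable group is the full section $\Cst$-algebra of its Fell
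  bundle (see \cite[Chapters 19 and~20]{Exel}).  Thus there is a
  $^*$-homomorphism $\Toep\to B$ with $S_p(\xi)\mapsto\omega_p(\xi)$.
  It is unique because the creation operators generate~$\Toep$.
\end{proof}

\section{Gauge-invariant ideals and T-families}
\label{sec:ideals}

Let~$\E$ be aligned.  We build a gauge-invariant ideal from any
consistent family and compute its covariance ideals.  This proves the
classification.  Afterwards, we simplify the definition of a T-family
for product systems.

Let $H\idealin\Toep$ and $H_e\defeq H\cap\Toep_e$.  The representation
of~$\E$ in~$\Toep/H$ is Nica covariant.  Its ideal~$C_X$ is the image
of~$\cK_X$ in $C=\Toep_e/H_e$.  So
\begin{equation}
  \label{eq:JXH}
  J_X(H)=A\cap(H_e+\cK_X).
\end{equation}
Notice also that $k_p=0$ if $k\in\cK_X$ and $p\notin X$, because this
holds for the generators of~$\cK_X$.

\begin{lemma}
  \label{lem:induce}
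  Let $L\idealin\Toep_e$ satisfy $\E_p^*L\E_p\subseteq L$ and
  $\E_pL\E_p^*\subseteq L$ for all $p\in P$.  Then the ideal
  $H\idealin\Toep$ generated by~$L$ satisfies $H_e=L$.
\end{lemma}

\begin{proof}
  Let $y=S(w)$ for a word~$w$.  By induction on the length of~$w$, we
  get $yLy^*\subseteq L$.  So $(yh)(yh)^*\in L$ for $h\in L$, which
  implies $yh\in L\Toep$.  Hence $H=L\Toep$ and
  $H_e\subseteq\Phi(L\Toep)=L$.
\end{proof}

Let~$J$ be a consistent family.  Then~$J_X$ increases with~$X$, and the
case $Y=P$ of~\eqref{eq:consistent} gives
\begin{equation}
  \label{eq:invariant}
  J_X\E_p\subseteq\E_pJ_{p^{-1}X}\qquad\text{for all }X\in\cX,\ p\in P.
\end{equation}
The $\Cst$-seminorms~$N_{J,\cL}$ decrease as~$\cL$ grows.  So their
infimum~$N_J$ is their limit and hence a $\Cst$-seminorm on~$\Toep_e$.
Let $H(J)\idealin\Toep$ be the ideal generated by $\ker N_J$.

\begin{proposition}
  \label{pro:HJ}
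  If~$J$ is consistent, then $H(J)_e=\ker N_J$ and
  \[
    J_X(H(J))=\Bigl\{a\in J_X : \inf_{k\in\cK_X}N_J(a-k)=0\Bigr\}
    \qquad\text{for all }X\in\cX.
  \]
\end{proposition}

The main point is that the covariance ideals of~$H(J)$ are not larger
than the given ideals.  This comes from the next lemma.

\begin{lemma}
  \label{lem:recover}
  Let~$J$ be consistent, let $\cL\subseteq\cX$ be finite and let
  $X\in\cL$.  If $a\in A$ lies in $\E_p^{-1}(J_{\cL(p)})$ for all
  $p\in P\setminus X$, then $a\in J_X$.
\end{lemma}

\begin{proof}
  We show $a\in\E_p^{-1}(J_{p^{-1}X})$ for all $p\in P$; the case $p=e$
  is the assertion.  We use induction on the number of members of~$\cL$
  that do not contain~$p$.  If $p\in X$, then $J_{p^{-1}X}=J_P=A$ and
  there is nothing to prove.  Let $p\notin X$.  Then
  $p^{-1}X\subseteq\cL(p)$.  Let $b\defeq\braket{\eta}{a\xi}$ with
  $\xi,\eta\in\E_p$.  By assumption, $b\in J_{\cL(p)}$.  If
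  $q\in\cL(p)$, then the induction hypothesis applies to~$pq$.  So
  $b\in\E_q^{-1}(J_{q^{-1}(p^{-1}X)})$ by~\eqref{eq:composition}.
  Now~\eqref{eq:consistent} for $p^{-1}X\subseteq\cL(p)$ gives
  $b\in J_{p^{-1}X}$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:HJ}}]
  Let $x\in\Toep_e$, $r\in P$, and let $\xi,\eta\in\E_r$ have norm at
  most~$1$.  For any $p\in P$ and $I\idealin A$, we have
  \[
    \norm{(\eta^*x\xi)_p\bmod I}\le\norm{x_{rp}\bmod I},\qquad
    \norm{(\xi x\eta^*)_{rp}\bmod I}\le\norm{x_p\bmod I}.
  \]
  And $(\xi x\eta^*)_s=0$ for $s\notin rP$.  Given~$\cL$, let
  $\cL'\defeq\setgiven{r^{-1}X}{X\in\cL}$ and
  $\cL''\defeq\setgiven{rX}{X\in\cL}$.  Then $\cL'(p)=\cL(rp)$ and
  $\cL''(rp)=\cL(p)$.  So both $N_{J,\cL'}(\eta^*x\xi)$ and
  $N_{J,\cL''}(\xi x\eta^*)$ are at most $N_{J,\cL}(x)$.  Thus
  Lemma~\ref{lem:induce} applies to $\ker N_J$ and gives
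  $H(J)_e=\ker N_J$.

  The seminorm~$N_J$ induces the $\Cst$-norm on $\Toep_e/\ker N_J$.
  Hence~\eqref{eq:JXH} says that $a\in A$ lies in $J_X(H(J))$ if and
  only if $\inf_{k\in\cK_X}N_J(a-k)=0$.  It remains to see that this
  forces $a\in J_X$.  Let $X\in\cL$.  By Lemma~\ref{lem:recover}, the
  kernel of the $^*$-homomorphism
  $A\to\prod_{p\notin X}\Bound(\E_p/\E_pJ_{\cL(p)})$ is contained
  in~$J_X$.  So
  \[
    \norm{a+J_X}\le\sup_{p\notin X}\norm{a_p\bmod J_{\cL(p)}}
    \le N_{J,\cL}(a-k)
  \]
  for all $k\in\cK_X$, because $k_p=0$ for $p\notin X$.  Take the
  infimum over $\cL$ and~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}.\ref{main1}}]
  Let~$H$ be a gauge-invariant ideal and let $J_X\defeq J_X(H)$.  This
  family is consistent by Proposition~\ref{pro:consistent}.
  Theorem~\ref{the:norm} shows that $\norm{x+H}=N_J(x)$ for all~$x$ in a
  dense subspace of~$\Toep_e$ and hence for all $x\in\Toep_e$.  So
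  $H_e=\ker N_J$ and $H=H(J)$.  Then~$J$ is a T-family by
  Proposition~\ref{pro:HJ}.  Conversely, the same proposition gives
  $J_X(H(J))=J_X$ for any T-family~$J$.  So the two constructions are
  inverse to each other.  They preserve inclusions by \eqref{eq:JXH}
  and~\eqref{eq:seminorms}.
\end{proof}

\subsection{Product systems over finitely aligned monoids}

For a finite subset $D\subseteq P$, let $\cB_D\subseteq\cK_{DP}$ be the
$\Cst$-algebra generated by $\Comp(\E_q)$ for $q\in D$.  It satisfies
$A\cB_D\subseteq\cB_D$.  If $p\in\bigcap_{q\in D}qP$, then
Lemma~\ref{lem:words}.\ref{words1} gives
\begin{equation}
  \label{eq:BD}
  xS_p(\xi)=S_p(x_p\xi)\qquad\text{for all }x\in A+\cB_D,\ \xi\in\E_p.
\end{equation}

\begin{theorem}
  \label{the:global}
  Let~$P$ be finitely aligned and let~$\E$ be an aligned product system
  over~$P$, for instance, a compactly aligned one.  A family of ideals
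  $(J_X)_{X\in\cX}$ is a T-family if and only if
  \begin{enumerate}
  \item \label{global1}%
    $J_P=A$ and $J_X=J_{X\cup qP}\cap\E_q^{-1}(J_{q^{-1}X})$ for all
    $X\in\cX$, $q\in P$;
  \item \label{global2}%
    if $X\in\cX$, $D\subseteq P\setminus\{e\}$ is finite and non-empty,
    and $p\in\bigcap_{q\in D}qP$, then $J_{X\cup DP}$ acts on
    $\E_p/\E_pJ_{p^{-1}X}$ by elements of the $\Cst$-algebra generated
    by the operators $k\otimes1$ for $k\in\Comp(\E_q)$, $q\in D$.
  \end{enumerate}
  If~$\E$ is proper, then~\ref{global2} always holds.
\end{theorem}

\begin{proof}
  First we show that~\ref{global1} is equivalent to consistency.
  Let~$J$ be consistent.  The equation in~\ref{global1} is trivial for
  $q=e$.  If $q\neq e$ and $r\in P$, then \eqref{eq:invariant} and the
  equality in~\eqref{eq:composition} give
  $\E_q^{-1}(J_{q^{-1}X})\subseteq\E_{qr}^{-1}(J_{(qr)^{-1}X})$.  And
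  $\E_p^{-1}(J_{p^{-1}X})=A$ for $p\in X$.  So~\eqref{eq:consistent} for
  $Y=X\cup qP$ becomes~\ref{global1}.  Conversely, \ref{global1} implies
  that~$J_X$ increases with~$X$ and that ``$\subseteq$'' holds
  in~\eqref{eq:consistent}.  Let~$a$ lie in the right hand side
  of~\eqref{eq:consistent}.  Choose $X=X_0\subseteq\dotsb\subseteq X_n=Y$
  with $X_j=X_{j-1}\cup q_jP$.  Then $a\in J_{X_n}$ and
  $a\in\E_{q_j}^{-1}(J_{q_j^{-1}X_{j-1}})$ for all~$j$.  Applying
  \ref{global1} for $j=n,\dotsc,1$ gives $a\in J_X$.

  Next let~$J$ be a T-family and $H\defeq H(J)$.  We
  prove~\ref{global2}.  Let $D=\{q_1,\dotsc,q_n\}$, $a\in J_{X\cup DP}$
  and $\varepsilon>0$.  By~\eqref{eq:JXH} and Lemma~\ref{lem:lattice},
  there are $k_j\in\cK_{q_jP}$ with $a-\sum k_j\in H_e+\cK_X$.  The
  multiplication maps are surjective, so that
  $\cK_{q_jP}\subseteq\E_{q_j}\Toep$.  Hence an approximate unit for
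  $\Comp(\E_{q_j})$ is one for the ideal~$\cK_{q_jP}$.  So we may choose
  positive contractions $u_j\in\Comp(\E_{q_j})$, one after another, with
  \[
    \norm{k_j(1-u_1)\dotsm(1-u_j)}<\varepsilon/n.
  \]
  The element $x\defeq a(1-u_1)\dotsm(1-u_n)$ lies in $a+\cB_D$ and has
  distance less than~$\varepsilon$ from $H_e+\cK_X$.  Let
  $\xi,\eta\in\E_p$ have norm at most~$1$.  By~\eqref{eq:BD},
  $\braket{\eta}{x_p\xi}=\eta^*x\xi$ in~$\Toep$.  This has distance less
  than~$\varepsilon$ from $H_e+\cK_{p^{-1}X}$ by
  Lemma~\ref{lem:lattice}, and hence from~$J_{p^{-1}X}$
  by~\eqref{eq:isometric}.  So
  $\norm{x_p\bmod J_{p^{-1}X}}\le\varepsilon$.  The image of~$\cB_D$ in
  $\Bound(\E_p/\E_pJ_{p^{-1}X})$ is closed and is the $\Cst$-algebra
  in~\ref{global2}.  Thus it contains the image of~$a$.

  Now assume \ref{global1} and~\ref{global2}.
  Condition~\eqref{eq:compact} is trivial for $X=P$ because
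  $A\subseteq\cK_P$.  So consider $FP\neq P$ with finite~$F$, and let
  $a\in J_{FP}$.  For each non-empty $D\subseteq F$, let
  $Z_D\defeq(F\setminus D)P$ and choose a finite set~$M_D$ with
  $\bigcap_{q\in D}qP=M_DP$.  Then $e\notin M_D$.  For $p\in M_D$, let
  \[
    \nu_{D,p}(x)\defeq\sup_{s\in pP}\norm{x_s\bmod J_{s^{-1}Z_D}}.
  \]
  Condition~\ref{global2} for $(Z_D,D,p)$ gives $k\in\cB_D$ with
  $(a-k)\E_p\subseteq\E_pJ_{p^{-1}Z_D}$.  Then \eqref{eq:BD}
  and~\eqref{eq:invariant} imply
  \[
    (a-k)\E_{pr}=(a-k)\E_p\cdot\E_r
    \subseteq\E_pJ_{p^{-1}Z_D}\cdot\E_r
    \subseteq\E_{pr}J_{(pr)^{-1}Z_D}
  \]
  for all $r\in P$.  That is, $\nu_{D,p}(a-k)=0$.  There are only
  finitely many pairs $(D,p)$.  So for each $\varepsilon>0$,
  Lemma~\ref{lem:patch} gives one $k\in\cK_{FP}$ with
  $\nu_{D,p}(a-k)<\varepsilon$ for all of them.  Let
  $\cL\defeq\setgiven{qP}{q\in F}$.  Given $s\in P$, let
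  $D\defeq\setgiven{q\in F}{s\in qP}$.  If~$D$ is empty, then $k_s=0$,
  $\cL(s)=s^{-1}(FP)$ and $a\E_s\subseteq\E_sJ_{\cL(s)}$.  Otherwise,
  $\cL(s)=s^{-1}Z_D$ and $s\in pP$ for some $p\in M_D$.  Hence
  $N_{J,\cL}(a-k)\le\varepsilon$.  This proves~\eqref{eq:compact}
  for~$FP$.

  Finally, if~$\E$ is proper, then $a_p=a_q\otimes1$ with
  $a_q\in\Comp(\E_q)$ for any $q\in D$.
\end{proof}

\section{Partial product systems over \texorpdfstring{$\N^d$}{Nd}}
\label{sec:Nd}

In this section, $\E$ is an aligned partial product system over
$P=\N^d$.  We reduce a T-family to $2^d$ of its members and
split~\eqref{eq:compact} into conditions at the points of
$(\N\cup\{\infty\})^d$.  This yields Theorems \ref{the:N}
and~\ref{the:Nd}.

We write $X-p$ instead of~$p^{-1}X$.  For $F\subseteq[d]$, let
$X_F\defeq\bigcup_{i\in F}(1_i+\N^d)$.  We write $p\perp F$ if
$p\notin X_F$, that is, $p_i=0$ for all $i\in F$.  Then $X_F-p=X_F$ if
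$p\perp F$, and $X_F-p=\N^d$ otherwise.  For $M\ge1$, let~$\cL_M$ be the
set of right ideals generated by subsets of $\{0,\dotsc,M\}^d$.  These
finite sets increase to~$\cX$.  We have
\begin{equation}
  \label{eq:LM}
  \cL_M(p)=X_{F_M(p)}\qquad\text{with }
  F_M(p)\defeq\setgiven{i\in[d]}{p_i<M}.
\end{equation}
Indeed, whether~$p$ lies in a member of~$\cL_M$ depends only on the
numbers $\min\{p_i,M\}$, which gives ``$\subseteq$''.  The right ideals
generated by $(p_i+1)1_i$ for $i\in F_M(p)$ give ``$\supseteq$''.

\begin{proposition}
  \label{pro:tuples}
  Putting $J_F\defeq J_{X_F}$ defines an order isomorphism from the set
  of consistent families onto the set of tuples of ideals
  $(J_F)_{F\subseteq[d]}$ with
  \begin{equation}
    \label{eq:tuple}
    J_F=J_{F\cup\{i\}}\cap\bigcap_{q\perp F,\ q_i>0}\E_q^{-1}(J_F)
    \qquad\text{for all }F\subseteq[d],\ i\in[d]\setminus F.
  \end{equation}
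  A consistent family is a T-family once~\eqref{eq:compact} holds for
  the right ideals~$X_F$.
\end{proposition}

\begin{proof}
  Equation~\eqref{eq:tuple} is~\eqref{eq:consistent} for
  $X_F\subseteq X_{F\cup\{i\}}$.  A consistent family satisfies
  \begin{equation}
    \label{eq:extend}
    J_X=\bigcap\setgiven{\E_p^{-1}(J_F)}
    {p\in\N^d,\ F\subseteq[d],\ X-p\subseteq X_F},
  \end{equation}
  where an empty intersection is~$A$.  Here ``$\subseteq$'' follows
  from~\eqref{eq:invariant}, and ``$\supseteq$'' follows from
  \eqref{eq:LM} and Lemma~\ref{lem:recover} for some $\cL_M\ni X$.

  Conversely, let a tuple satisfy~\eqref{eq:tuple}, and define~$J_X$
  by~\eqref{eq:extend}.  Then $J_P=A$ and~$J_X$ increases with~$X$.  We
  have $X_F-p\subseteq X_{F'}$ if and only if $p\perp F$ and
  $F\subseteq F'$.  In that case, \eqref{eq:tuple} implies
  $J_F\subseteq\E_p^{-1}(J_{F'})$, with equality for $p=0$, $F'=F$.  So
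  $J_{X_F}=J_F$.  The inclusion ``$\subseteq$'' in~\eqref{eq:consistent}
  follows from~\eqref{eq:composition}.

  Let~$a$ lie in the right hand side of~\eqref{eq:consistent} and
  choose~$M$ with $Y\in\cL_M$.  We show $a\in\E_p^{-1}(J_F)$ for all
  $(p,F)$ with $X-p\subseteq X_F$, by induction on
  $\sum_{i\notin F}\max\{M-p_i,0\}$.  Let this number be~$0$, so that
  $F_M(p)\subseteq F$.  If $p\in Y$, then
  $a\in\E_p^{-1}(J_{X-p})\subseteq\E_p^{-1}(J_F)$.  If $p\notin Y$, then
  $Y-p\subseteq X_F$ by~\eqref{eq:LM}, and so
  $a\in J_Y\subseteq\E_p^{-1}(J_F)$.  Now let there be $i\notin F$ with
  $p_i<M$.  The induction hypothesis applies to $(p,F\cup\{i\})$ and to
  $(p+q,F)$ for all $q\perp F$ with $q_i>0$.  By~\eqref{eq:composition},
  $\braket{\E_p}{a\E_p}$ is contained in the right hand side
  of~\eqref{eq:tuple}, that is, in~$J_F$.  This finishes the induction.
  So~$J$ is consistent.  Both constructions preserve inclusions.

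  Finally, let~$J$ be consistent and let~\eqref{eq:compact} hold for
  all~$X_F$.  By Proposition~\ref{pro:HJ}, the T-family of~$H(J)$ gives
  the same tuple as~$J$.  Hence it is equal to~$J$.
\end{proof}

For $m\in(\N\cup\{\infty\})^d$, let
$F(m)\defeq\setgiven{i\in[d]}{m_i<\infty}$ and
\[
  U_{m,M}\defeq\setgiven{p\in\N^d}
  {p_i=m_i\text{ for }i\in F(m),\ p_i\ge M\text{ for }i\notin F(m)}.
\]
Given a tuple $(J_F)$, we define $\Cst$-seminorms on~$\Toep_e$ by
\[
  \nu_{m,M}(x)\defeq\sup_{p\in U_{m,M}}\norm{x_p\bmod J_{F(m)}},\qquad
  \nu_m(x)\defeq\lim_{M\to\infty}\nu_{m,M}(x).
\]

\begin{lemma}
  \label{lem:local}
  Let~$J$ be consistent, $x\in\Toep_e$ and $X\in\cX$.  Then
  $\inf_{k\in\cK_X}N_J(x-k)=0$ if and only if
  $\inf_{k\in\cK_X}\nu_m(x-k)=0$ for all $m\in(\N\cup\{\infty\})^d$.  In
  particular, $\ker N_J=\bigcap_m\ker\nu_m$.
\end{lemma}

\begin{proof}
  If $p\in U_{m,M}$, then $F_M(p)\subseteq F(m)$.  So
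  $\nu_{m,M}\le N_{J,\cL_M}$ and $\nu_m\le N_J$.  This gives one
  implication.  For the other, let $\varepsilon>0$.  For each~$m$,
  choose $M(m)$ with $\inf_k\nu_{m,M(m)}(x-k)<\varepsilon$.  The set
  $U_{m,M(m)}$ is the intersection of~$\N^d$ with a neighbourhood of~$m$
  in the compact space $(\N\cup\{\infty\})^d$.  So there is a finite
  set~$\Omega$ with $\N^d=\bigcup_{m\in\Omega}U_{m,M(m)}$.
  Lemma~\ref{lem:patch} gives $k\in\cK_X$ with
  $\nu_{m,M(m)}(x-k)<\varepsilon$ for all $m\in\Omega$.  Let $M\ge1$
  exceed all finite coordinates of the points of~$\Omega$.  If
  $m\in\Omega$ and $p\in U_{m,M(m)}$, then $F(m)\subseteq F_M(p)$.
  Hence $N_{J,\cL_M}(x-k)\le\varepsilon$.  The last statement is the
  case $X=\emptyset$.
\end{proof}

\begin{theorem}
  \label{the:Nd_partial}
  Let~$\E$ be an aligned partial product system over~$\N^d$.  The map
  $H\mapsto(J_{X_F}(H))_{F\subseteq[d]}$ is an order isomorphism from
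  the set of gauge-invariant ideals in~$\Toep$ onto the set of tuples
  that satisfy~\eqref{eq:tuple} and
  \[
    \inf_{k\in\cK_{X_F}}\nu_m(a-k)=0
    \qquad\text{for all }F\subseteq[d],\ a\in J_F,\
    m\in(\N\cup\{\infty\})^d.
  \]
\end{theorem}

\begin{proof}
  Combine Theorem~\ref{the:main}, Proposition~\ref{pro:tuples} and
  Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:Nd}}]
  The product system is aligned by Proposition~\ref{pro:global_aligned},
  and~$\Toep$ is its Nica--Toeplitz algebra because~$\Z^d$ is amenable
  (see~\cite{DKKLL}).  Both \eqref{eq:tuple} and condition~\ref{Nd1} in
  the theorem imply $J_F\subseteq\E_r^{-1}(J_F)$ for all $r\perp F$.
  Then $\E_{1_i}^{-1}(J_F)\subseteq\E_{1_i+r}^{-1}(J_F)$ by the equality
  in~\eqref{eq:composition}.  So these two conditions are equivalent.

  By Proposition~\ref{pro:tuples}, it remains to show that a consistent
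  family is a T-family if and only if it satisfies~\ref{Nd2}.  If $D$
  and~$F$ are disjoint, then $X_F-1_D=X_F$.  So~\ref{Nd2} is the
  condition in Theorem~\ref{the:global}.\ref{global2} for the right
  ideal~$X_F$, the set $\setgiven{1_i}{i\in D}$ and $p=1_D$.  Thus it is
  necessary.  These are the only cases of that condition that the proof
  of Theorem~\ref{the:global} uses to get~\eqref{eq:compact} for a right
  ideal generated by some of the~$1_i$.  So~\ref{Nd2} is sufficient by
  Proposition~\ref{pro:tuples}.
\end{proof}

\subsection{Kernels and covariance ideals over \texorpdfstring{$\N$}{N}}

For $d=1$, a tuple is a pair $(I,J)=(J_\emptyset,J_{\{1\}})$, and
\[
  \nu_n(x)=\norm{x_n\bmod J}\quad\text{for }n\in\N,\qquad
  \nu_\infty(x)=\limsup_{n\to\infty}\norm{x_n\bmod I}.
\]
So $\bigcap_m\ker\nu_m$ is the gauge-fixed part of the ideal that is
called $V(J)\cap L(I)$ in~\cite{MM}.

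\begin{proof}[Proof of Theorem~\textup{\ref{the:N}}]
  All partial product systems over~$\N$ are aligned, so that
  Theorem~\ref{the:Nd_partial} applies.  Equation~\eqref{eq:tuple} is
  condition~\ref{N1}.  It implies $\nu_m(a)=0$ for all $a\in I$ and
  all~$m$, and $\nu_0(a)=0$ holds for $a\in J$.  So only the conditions
  for $F=\{1\}$ and $1\le m\le\infty$ remain.

  By \cite[Theorem~4.5]{MM}, the subspaces $\sum_{j=0}^n\Comp(\E_j)$ are
  $\Cst$-subalgebras with dense union in the fixed-point algebra.  The
  kernel of $x\mapsto x_0$ on such a subalgebra is
  $\sum_{j=1}^n\Comp(\E_j)$.  Hence the latter sums are $\Cst$-algebras
  with dense union in~$\cK_{\N_{\ge1}}$.  Thus the condition for
  $m=\infty$ is~\ref{N3}.  Since $\Comp(\E_j)$ acts by zero on~$\E_n$
  for $j>n$, the $\Cst$-algebras $\cK_{\N_{\ge1}}$ and
  $\sum_{j=1}^n\Comp(\E_j)$ have the same closed image in
  $\Bound(\E_n/\E_nJ)$.  So the condition for $m=n$ is~\ref{N2}.
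\end{proof}

\begin{corollary}
  \label{cor:VL}
  Let $I=J\cap\bigcap_{n\ge1}\E_n^{-1}(I)$.  Then $V(J)\cap L(I)$ has
  kernel~$I$.  Its covariance ideal consists of those $a\in J$ that have
  the properties \ref{N2} and~\ref{N3} in Theorem~\textup{\ref{the:N}}.
\end{corollary}

\begin{proof}
  Use Proposition~\ref{pro:HJ}, Lemma~\ref{lem:local} and the previous
  proof, which treats each $a\in J$ separately.
\end{proof}

In particular, we may take $I=0$ and let~$J$ be the annihilator of
$\bigcap_{n\ge1}\ker\vartheta_0^n$.  Then the corollary computes the
covariance ideal of the Katsura algebra in \cite[Definition~5.8]{MM}.

\begin{example}
  \label{exa:Fell}
  Fix $n\ge1$.  Let $e_{ij}$, $0\le i,j\le2$, be the matrix units
  in~$\Mat_3$.  Consider the $\Cst$-algebra of all
  $f\in\Cont([0,1],\Mat_3)$ with $f_{ij}(0)=0$ whenever $i=1$ or $j=1$.
  Giving~$e_{ij}$ the degree $n(i-j)$ yields a Fell bundle over~$\Z$.
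  Its restriction to~$\N$ is a partial product system by
  \cite[Proposition~3.4]{MM}.  Here~$A$ is the diagonal subalgebra, and
  the other non-zero fibres are
  \[
    \E_n=\Cont_0(0,1]e_{10}+\Cont_0(0,1]e_{21},\qquad
    \E_{2n}=\Cont[0,1]e_{20}.
  \]
  Let $I=0$.  The ideal $J'\defeq\Cont_0(0,1]e_{11}+\Cont[0,1]e_{22}$
  acts faithfully on $\E_n\oplus\E_{2n}$.  It acts by compact operators
  on~$\E_{2n}$ and on $\E_n/\E_nJ'\cong\Cont_0(0,1]e_{10}$.  So it is a
  covariance ideal.  The smaller ideal $J\defeq\Cont[0,1]e_{22}$ still
  satisfies \ref{N1} and~\ref{N3} in Theorem~\ref{the:N}, and~\ref{N2}
  in all degrees except~$n$.  But $\E_nJ=0$, and the action of~$e_{22}$
  on~$\E_n$ does not belong to
  $\Comp(\E_n)=\Cont_0(0,1]e_{11}+\Cont_0(0,1]e_{22}$.  So~\ref{N2}
  fails in degree~$n$, and the pair $(0,J)$ does not occur.
\end{example}

\begin{example}
  \label{exa:loops}
  Let $\Sigma\subseteq\N_{\ge1}$ be non-empty.  Take a graph with one
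  vertex and a loop~$s_j$ of degree~$j$ for each $j\in\Sigma$.  Let
  $A=\CC$ and let~$\E_n$ have the paths of total degree~$n$ as an
  orthonormal basis.  This is a partial product system by
  \cite[Proposition~3.9]{MM}.  The fibres have finite dimension.  So
  $(I,J)=(0,\CC)$ satisfies \ref{N1} and~\ref{N2} in
  Theorem~\ref{the:N}.  If~$\Sigma$ is infinite, then~\ref{N3} fails
  because $\vartheta_j^n(k)s_n=0$ for $n\in\Sigma$, $1\le j<n$ and
  $k\in\Comp(\E_j)$.

  If $\Sigma=\{1,2\}$, then~\ref{N3} holds with $k_j=s_js_j^*$ for
  $j=1,2$.  So $(0,\CC)$ belongs to a gauge-invariant ideal $H\neq0$.
  Let $\ell\ge1$ and view $\vartheta_0^\ell(1)\in\Comp(\E_\ell)$ as an
  element of~$\Toep$.  The projection $1-\vartheta_0^\ell(1)$ fixes all
  paths that begin with $s_1^{\ell-1}s_2$.  So
  $\nu_\infty(1-\vartheta_0^\ell(1))=1$.  Thus no relation
  $a=\vartheta_0^\ell(a)$ with $a\neq0$ holds in~$\Toep/H$.  The last
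  remark in~\cite{MM} asks for a covariance algebra that is not defined
  by relations of this form, and~$\Toep/H$ is one.
\end{example}

\section{Product systems without alignment}
\label{sec:unaligned}

The Toeplitz algebra, its gauge-invariant ideals and the sets $J_X(H)$
are defined whether or not~$\E$ is aligned.  We show that the
classification for product systems needs a hypothesis both on the system
and on the monoid.  The first result excludes any classification of the
gauge-invariant ideals for all product systems over~$\N^2$ by families
of ideals in~$A$ with a fixed index set.  In a similar spirit,
Kakariadis and Paraskevas~\cite{KP2} show that exactness need not pass
from~$A$ to~$\Toep$ without compact alignment.

\begin{proposition}
  \label{pro:many}
  For any cardinal~$\kappa$, there is a product system over~$\N^2$ with
  $A=\CC^3$ whose Toeplitz algebra has at least~$\kappa$ gauge-invariant
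  ideals.
\end{proposition}

\begin{proof}
  Let $D\defeq\ell^\infty(\kappa)$ act on
  $\Hils\defeq\ell^2(\kappa\times\N)$, and let~$U$ be the unitary group
  of~$D$.  Let $v_0,v_1,v_2$ be the minimal projections in~$A$.  Let
  $\mathcal M\defeq\Hils\oplus\ell^2(U)$ be the correspondence with
  $\Hils=v_1\mathcal Mv_0$ and $\ell^2(U)=v_2\mathcal Mv_1$.  Then
  $\mathcal M^{\otimes2}=\ell^2(U)\otimes\Hils$ and
  $\mathcal M^{\otimes3}=0$.  Put
  $\E_{(m,n)}\defeq\mathcal M^{\otimes(m+n)}$.  Take the canonical
  multiplication maps, except for
  \[
    \mu_{(0,1),(1,0)}(\delta_u\otimes h)\defeq\delta_u\otimes uh,
    \qquad u\in U,\ h\in\Hils.
  \]
  This multiplication is associative because products of three factors
  of non-zero degree vanish.  So we have a product system.

  Let $s_u\in\E_{(1,0)}$ and $t_u\in\E_{(0,1)}$ be the copies
  of~$\delta_u$, and let $\Hils_1\subseteq\E_{(1,0)}$ and
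  $\Hils_2\subseteq\E_{(0,1)}$ be the copies of~$\Hils$.  Then
  $v_1\Fock=\CC v_1\oplus\Hils_1\oplus\Hils_2$.  A non-zero product of
  these vectors and their adjoints that leaves~$v_1$ returns to it in
  the next step.  So the corner $v_1\Toep v_1$ is generated by~$v_1$,
  the compact operators on $\Hils_1\oplus\Hils_2$ and the operators
  $s_u^*t_{u'}$.  The latter vanish for $u\neq u'$.  And $s_u^*t_u$
  maps~$\Hils_1$ to~$\Hils_2$ by~$u$ and vanishes on the other two
  summands.  Hence
  \[
    v_1\Toep v_1=\CC v_1+\Mat_2\bigl(D+\Comp(\Hils)\bigr).
  \]
  Let $f\in\Toep$ be the projection onto~$\Hils_1$.  Then
  $f\Toep f\cong D+\Comp(\Hils)$ is contained in~$\Toep_e$.  So each
  ideal $L\idealin f\Toep f$ generates a gauge-invariant ideal~$H$, and
  $fHf=L$.  Since $D\cap\Comp(\Hils)=0$, there are at least~$\kappa$
  such ideals~$L$.
\end{proof}

\begin{theorem}
  \label{the:dichotomy}
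  Let~$P$ be a submonoid of a group.  The map
  $H\mapsto(J_X(H))_{X\in\cX}$ is injective on gauge-invariant ideals
  for all proper product systems over~$P$ if and only if~$P$ is finitely
  aligned.
\end{theorem}

\begin{proof}
  If~$P$ is finitely aligned, use Proposition~\ref{pro:global_aligned}
  and Theorem~\ref{the:main}.  Conversely, let $Y=pP\cap qP$ not be
  finitely generated.  Let $m_{v,w}$ for $v,w\in P$ be the matrix units
  in $\Comp(\ell^2P)$.  For $r\in P$, let
  \[
    \E_r\defeq\overline{\sum_{v\in P}\ell^\infty(vrP)\otimes m_{v,vr}}
    \subseteq\ell^\infty(P)\otimes\Comp(\ell^2P).
  \]
  Then $A\defeq\E_e$ is a $\Cst$-algebra, $\E_r\E_s=\E_{rs}$ and
  $\E_r^*\E_r\subseteq A$.  So this is a product system.  It is proper
  because $f\otimes m_{v,v}\in A$ acts on~$\E_r$ by the rank-one
  operator
  $|f\chi_{vrP}\otimes m_{v,vr}\rangle\langle\chi_{vrP}\otimes m_{v,vr}|$,
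  where~$\chi$ denotes characteristic functions.

  Multiplication by $\ell^\infty(P)$ on the Fock module commutes
  with~$\Toep$.  For finite $F\subseteq Y$, let $c_F\in\Bound(\Fock)$ be
  multiplication by $1-\chi_{FP}$.  These projections form a decreasing
  net.  Define ideals $L_1\subseteq L_2$ in~$\Toep$ by
  \[
    L_1\defeq\setgiven{y}{\lim\nolimits_F\norm{c_Fy}=0},\qquad
    L_2\defeq\setgiven{y}{\lim\nolimits_F\norm{c_Fy\xi}=0
      \text{ for all }\xi\in\Fock}.
  \]
  Let $H_i\subseteq L_i$ be the gauge-invariant ideal generated by
  $L_i\cap\Toep_e$.  Let $I\idealin A$ consist of all~$a$ with
  $\lim_F\norm{(1-\chi_{FP})a}=0$.  Then $I\subseteq H_1$, so that
  $I\subseteq J_X(H_1)\subseteq J_X(H_2)$ for all~$X$.  Let $X\neq P$
  and $a\in J_X(H_2)$.  Then~$a$ lies in the closure of
  $L_2+\E_X\Toep$.  Let $b\in\E_e\subseteq\Fock$.  The $\E_e$-component
  of~$yb$ lies in~$I$ for $y\in L_2$, and it vanishes for
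  $y\in\E_X\Toep$ because $e\notin X$.  So $ab\in I$ for all $b\in A$,
  and hence $a\in I$.  Thus $J_X(H_1)=J_X(H_2)=I$ for $X\neq P$, and both
  are~$A$ for $X=P$.

  It remains to show $H_1\neq H_2$.  Let
  $\xi_r\defeq\chi_{rP}\otimes m_{e,r}\in\E_r$.  The operator
  \[
    x\defeq S_p(\xi_p)S_p(\xi_p)^*S_q(\xi_q)S_q(\xi_q)^*\in\Toep_e
  \]
  is the projection onto
  $\bigoplus_{r\in Y}\ell^\infty(rP)\otimes m_{e,r}\subseteq\Fock$.  The
  projection~$c_Fx$ vanishes on~$\E_r$ if $r\in F$ or $r\notin Y$.  So
  $x\in L_2\cap\Toep_e\subseteq H_2$.  For each finite $F\subseteq Y$,
  there is $r\in Y\setminus FP$, and~$c_Fx$ fixes
  $\chi_{\{r\}}\otimes m_{e,r}$.  So $\norm{c_Fx}=1$ for all~$F$, and
  $x\notin H_1$.
\end{proof}

\begin{remark}
  The results in this section concern classes of product systems.  They
  do not say that the covariance ideals lose information for each single
  system that is not aligned.  We have no criterion for when they do.
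\end{remark}

\end{document}
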